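\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\tmu}{\mathsf{tree}\textnormal{-}\mu}
\newcommand{\Kh}{\widehat K_4^{(q)}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\MWIS}{\textnormal{\textsc{Max Weight Independent Set}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Minimal separators versus bags.\\ Sharp bounds on the tree-independence number of graphs\\ with a forbidden induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
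\maketitle

\begin{abstract}
Dallard, Milani\v{c}, and \v{S}torgel proved that $K_{2,q}$-induced-minor-free graphs have tree-independence number at most $2q-2$, and asked for the optimal bound. We show that it is $q-1$. This follows from a theorem about all graphs: every graph has a tree decomposition in which each independent set of size at least two contained in a bag is also contained in a minimal separator. As a consequence, the maximum tree-independence number of $H$-induced-minor-free graphs is determined for every graph $H$.

We also improve the running time for Max Weight Independent Set on $K_{2,q}$-induced-minor-free graphs from $\Oh(n^{2q})$ to $\Oh(n^{\max\{3,q-1\}})$. For $q\ge4$, a smaller exponent would beat exhaustive search for cliques of size $q-1$. Finally, we use the same decomposition to prove a conjecture of Mitsou, Rz\k{a}\.{z}ewski, and Stamoulis on induced matching treewidth. This gives a new infinite family of graphs whose exclusion as an induced minor makes Max Weight Independent Set solvable in polynomial time.
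\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The \emph{tree-independence number} of a graph $G$, written $\tin(G)$, is the least $k$ such that $G$ has a tree decomposition in which no bag contains an independent set of size $k+1$. It was introduced by Yolov~\cite{Yolov} and, independently, by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS2}. Given such a decomposition, the \MWIS{} problem can be solved in polynomial time, with an exponent that grows with $k$.

In~\cite{DMS3}, Dallard, Milani\v{c}, and \v{S}torgel found all graphs $H$ for which $H$-induced-minor-free graphs have bounded tree-independence number. These are the induced minors of the wheel $W_4$, of the graph $K_5^-$ ($K_5$ minus an edge), and of the graphs $K_{2,q}$. They deduced that \MWIS{} is solvable in polynomial time in all these classes. For $W_4$ and $K_5^-$ they obtained the sharp bound $4$. For $K_{2,q}$ they placed the maximum between $q-1$ and $2q-2$, with the better upper bound $3$ when $q=3$. They raised the possibility that $q-1$ is the truth and asked for the exact value~\cite[Question~8.1]{DMS3}. To our knowledge, these upper bounds have not been improved; they are the ones used, for example, in~\cite{BCKV,HMV}.

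On the algorithmic side, Bonnet, Duron, Geniet, Thomass\'e, and Wesolek~\cite{BDGTW} gave a polynomial-time algorithm for the unweighted problem when the excluded induced minor is a \emph{windmill}, that is, a matching plus a universal vertex. Bonnet and Chang~\cite{BC} showed that the problem remains \textsf{NP}-hard for some planar $H$; see also~\cite{CMPR}. Mitsou, Rz\k{a}\.{z}ewski, and Stamoulis~\cite{MRS} studied the classification of~\cite{DMS3} for \emph{induced matching treewidth}, a parameter of Yolov that never exceeds the tree-independence number and whose boundedness still suffices for \MWIS. For $2$-connected graphs they settled every $H$ except for one family. This family consists of the graphs $\Kh$ obtained from $K_4$ by adding $q$ pairwise non-adjacent vertices of degree two, all with the same two neighbors. They proved boundedness for $q=1$ and conjectured it for all $q$.

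\subsection{Our results}

\subsubsection{Bounding the tree-independence number}

Our results rest on the following theorem, which makes no assumption on the graph.

\begin{theorem}\label{thm:structure}
Every graph with $n$ vertices and $m$ edges has a tree decomposition with $n$ nodes in which every independent set of size at least two that is contained in a bag is contained in a minimal separator. Such a decomposition can be computed in time $\Oh(n(n+m))$.
\end{theorem}

It answers the question of Dallard, Milani\v{c}, and \v{S}torgel.

\begin{theorem}\label{thm:sharp}
For every integer $q\ge2$, the maximum tree-independence number of a $K_{2,q}$-induced-minor-free graph is exactly $q-1$.
\end{theorem}

With this we obtain the exact maximum for every excluded induced minor (Theorem~\ref{thm:exact}). The bound $2q-2$ of~\cite{DMS3} was proved for all potential maximal cliques, and the authors suspected that it is not sharp even for those. We confirm this and show that the sharp bound there is $2q-3$ (Theorem~\ref{thm:pmc}). Thus, for $q\ge3$, Theorem~\ref{thm:sharp} cannot be obtained from an arbitrary minimal triangulation.

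Theorem~\ref{thm:structure} also applies to induced matching treewidth, and we use it to prove the conjecture from~\cite{MRS}.

\begin{theorem}\label{thm:matching}
For every integer $q\ge1$, the class of $2$-connected $\Kh$-induced-minor-free graphs has bounded induced matching treewidth.
\end{theorem}

\subsubsection{Algorithmic implications}

We strengthen the algorithmic theorem of~\cite{DMS3} in both its running time and its range.

\begin{theorem}\label{thm:algo}
For every fixed integer $q\ge2$, the \MWIS{} problem can be solved
\begin{enumerate}
\item in time $\Oh(n^{\max\{3,q-1\}})$ on $n$-vertex $K_{2,q}$-induced-minor-free graphs, and
\item in polynomial time on $\Kh$-induced-minor-free graphs.
\end{enumerate}
\end{theorem}

The bounds in~\cite{DMS3} for the first part are $\Oh(n^{2q})$ in general and $\Oh(n^5)$ for $q=3$. For $q\ge4$, our exponent is optimal among combinatorial algorithms under a standard hypothesis on clique detection (Remark~\ref{rem:lower}). The classes in the second part contain all $K_4$-minor-free graphs and all complete multipartite graphs, so their tree-independence number is unbounded.

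\subsection{Overview of our methodology}

\noindent{\bf Choosing the bags.}
We build the decomposition from the top down. Inside the part $C$ that remains to be decomposed, we grow a connected set $D$ for as long as it misses some vertex of $N(C)$. When it cannot grow further, its neighbors in $C$ are adjacent to all the vertices it misses. Hence each independent set in $N(C)\cup N(D)$ lies in one of these two sets, whereas the argument in~\cite{DMS3} covers a bag by two separators and adds their contributions. The extremal choice of $D$ is a relative version of a classical argument for finding simplicial vertices and moplexes (see~\cite{BB}). The invariant we maintain is modeled on a condition of Bouchitt\'e and Todinca~\cite{BT}.

\medskip
\noindent{\bf Speeding up the dynamic program.}
In a $K_{2,q}$-induced-minor-free graph, two non-adjacent vertices are both adjacent to at most $q-1$ pairwise anticomplete connected sets. This lets us evaluate the largest states of the dynamic program on demand, in constant time, instead of storing them.

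\medskip
\noindent{\bf Bounding induced matchings.}
For Theorem~\ref{thm:matching}, we show that a $2$-connected $\Kh$-induced-minor-free graph either has treewidth at most two or has no large induced matching whose edges all meet one minimal separator.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects definitions and known results. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. Sections~\ref{sec:K2q} and~\ref{sec:Khat} treat $K_{2,q}$ and $\Kh$, respectively. Section~\ref{sec:dich} gives the resulting classifications, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations and definitions}

Graphs are finite, simple, and nonnull. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, we put $N[X]=X\cup N(X)$, and we write $\alpha(X)$ for the largest size of an independent subset of $X$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Components are identified with their vertex sets. Two disjoint sets are \emph{adjacent} if some edge joins them, \emph{anticomplete} if no edge does, and \emph{complete} to each other if all possible edges between them are present. A component $C$ of $G-S$ is \emph{full} if $N(C)=S$, and $S$ is a \emph{minimal separator} if $G-S$ has at least two full components.

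An \emph{induced minor model} of $H$ in $G$ is a family of pairwise disjoint connected sets, indexed by $V(H)$, in which two sets are adjacent exactly when their indices are adjacent in $H$. If no such family exists, $G$ is \emph{$H$-induced-minor-free}. A \emph{$K_4$-model} consists of four pairwise disjoint and pairwise adjacent connected sets. A graph has a $K_4$-model if and only if it contains a subdivision of $K_4$, and if and only if its treewidth is at least three. We write $qK_1$ for the edgeless graph on $q$ vertices, and $K_{2,q}^+$ for $K_{2,q}$ with an edge added inside the part of size two.

In the \MWIS{} problem, the vertices carry nonnegative rational weights $w(v)$, and an independent set of maximum total weight is sought. In running times, arithmetic operations on weights have unit cost and hidden constants may depend on $q$.

\subsection{On tree decompositions}

A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that each edge is contained in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. For $X\subseteq V(G)$, let $\mu(X)$ be the largest size of an induced matching of $G$ each of whose edges has an end in $X$. The parameters $\tin(G)$ and $\tmu(G)$ are the minima, over all tree decompositions, of the largest value of $\alpha$ and of $\mu$, respectively, on a bag. The second one is the \emph{induced matching treewidth}. Both are at most the treewidth plus one, and neither increases when vertices are deleted.

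We use the following known results.

\begin{lemma}[{\cite[Lemma~3.2]{DMS3}}]\label{lem:sep}
A graph is $K_{2,q}$-induced-minor-free if and only if $\alpha(S)\le q-1$ for each of its minimal separators $S$.
\end{lemma}

\begin{lemma}[{\cite[Corollary~3.6]{DMS2}}]\label{lem:Knn}
For all $r\ge1$, we have $\tin(K_{r,r})=r$.
\end{lemma}

\begin{theorem}[Yolov~\cite{Yolov}]\label{thm:yolov}
For every fixed $k$, \MWIS{} is solvable in polynomial time on graphs $G$ with $\tmu(G)\le k$.
\end{theorem}

An \emph{elimination tree} of a connected set $C$ is a rooted tree with node set $C$, obtained by choosing a root $r\in C$ and attaching to it an elimination tree of each component of $G[C\setminus\{r\}]$. An \emph{elimination forest} of $G$ consists of one elimination tree for each component of $G$. For a node $v$, let $C_v$ be the set of its descendants, including $v$, and put
\[S_v=N(C_v),\qquad B_v=S_v\cup\{v\}.\]
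Two properties follow directly from the definition.
\begin{enumerate}[label=(E\arabic*)]
\item Each $C_v$ is connected. If neither of $u,v$ is an ancestor of the other, then $C_u$ and $C_v$ are disjoint and anticomplete. Hence $S_v$ consists of proper ancestors of $v$.
\item If $x\in S_u$, then $x\in B_{u'}$ for every node $u'$ on the path of the forest between $x$ and $u$. In particular, $S_c\subseteq B_v$ for every child $c$ of $v$.
\end{enumerate}
Therefore, after the roots are joined by a path, the sets $B_v$ are the bags of a tree decomposition of $G$.

\section{Tree decompositions and minimal separators}\label{sec:structure}

Throughout this section, $G$ is a graph with $n$ vertices and $m$ edges.

\begin{definition}
A set $X\subseteq V(G)$ is \emph{controlled} if each independent subset of $X$ of size at least two is contained in a minimal separator of $G$. A connected set $C$ is \emph{admissible} if $N(C)$ is controlled and every two non-adjacent vertices of $N(C)$ are joined by a path with no internal vertex in $N[C]$.
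\end{definition}

Subsets of controlled sets are controlled. Note that the neighborhood of an admissible set need not be a minimal separator.

\begin{lemma}\label{lem:step}
Given an admissible set $C$, one can find in time $\Oh(n+m)$ a nonempty set $Y\subseteq C$ such that $N(C)\cup Y$ is controlled and every component of $G[C\setminus Y]$ is admissible.
\end{lemma}

\begin{proof}
Let $X=N(C)$. Suppose first that $C$ is complete to $X$, which includes the case $X=\emptyset$. Let $Y$ consist of any one vertex of $C$. Every independent subset of $X\cup Y$ of size at least two lies in $X$, so $X\cup Y$ is controlled. If $C'$ is a component of $G[C\setminus Y]$, then $N(C')\subseteq X\cup Y$, every non-adjacent pair in $N(C')$ lies in $X$, and $N[C']\subseteq N[C]$. Hence $C'$ is admissible.

Otherwise, some vertex of $C$ has a non-neighbor in $X$. Start with the set $D$ consisting of this vertex, and add vertices of $N(D)\cap C$ one at a time for as long as $X\not\subseteq N(D)$ can be maintained. For the final set $D$, put
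\[Z=X\setminus N(D),\qquad Y=N(D)\cap C,\qquad\text{so that}\qquad N(D)=(X\setminus Z)\cup Y.\]
The set $Z$ is nonempty, so $D\ne C$. Since $C$ is connected, $Y$ is nonempty. No vertex of $Y$ can be added to $D$, which means that
\begin{equation}\label{eq:complete}
Y\text{ is complete to }Z.
\end{equation}

We claim that $N(D)$ is a minimal separator. The set $D$ is a full component of $G-N(D)$. Fix $z\in Z$ and let $A$ be the component of $G-N(D)$ containing $z$; then $A\ne D$. Each vertex of $Y$ is adjacent to $z$. Each vertex $x\in X\setminus Z$ is either adjacent to $z$ or joined to $z$ by a path with no internal vertex in $N[C]$. As $N[D]\subseteq N[C]$, all vertices of this path other than $x$ lie in $A$. Thus $A$ is full, proving the claim.

By~\eqref{eq:complete}, an independent subset of $X\cup Y$ misses $Y$ or misses $Z$. Hence
\begin{equation}\label{eq:either}
\text{every independent subset of $X\cup Y$ is contained in $X$ or in $N(D)$.}
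\end{equation}
It follows that $X\cup Y$ is controlled.

Let $C'$ be a component of $G[C\setminus Y]$. Its neighborhood is a subset of $X\cup Y$, and so is controlled. Consider two non-adjacent vertices of $N(C')$. If $C'=D$, they are joined by a path through $A$, and $A$ is disjoint from $N[D]$. Suppose that $C'\ne D$. Since $D$ is itself a component of $G[C\setminus Y]$, it is disjoint from $N[C']$. By~\eqref{eq:either}, the two vertices both lie in $X$ or both lie in $N(D)$. In the first case they are joined by a path with no internal vertex in $N[C]\supseteq N[C']$, and in the second case by a path through $D$. Thus $C'$ is admissible.

Finally, a vertex that cannot be added to $D$ at some moment cannot be added later. So each vertex is tested at most once. If we mark and count the vertices of $X\setminus N(D)$, a test takes time proportional to the degree of the tested vertex.
\end{proof}

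We now prove Theorem~\ref{thm:structure} in a slightly more precise form.

\begin{theorem}\label{thm:forest}
One can compute in time $\Oh(n(n+m))$ an elimination forest of $G$ in which every bag $B_v$ is controlled.
\end{theorem}

\begin{proof}
The components of $G$ are admissible. We construct an elimination tree of an admissible set $C$ as follows. Let $Y$ be given by Lemma~\ref{lem:step}, and start with the single piece $C$. While some piece $C'$ meets $Y$, choose a vertex $y\in C'\cap Y$ as the root for $C'$, and replace $C'$ by the components of $G[C'\setminus\{y\}]$. At each moment, the pieces are the components of $G[C\setminus Y']$ for some $Y'\subseteq Y$. Hence $B_y=N(C')\cup\{y\}$ is a subset of $N(C)\cup Y$, and is controlled. At the end, the pieces are the components of $G[C\setminus Y]$. They are admissible, and we treat them recursively.

Each application of the lemma places at least one vertex in the forest, and placing a vertex takes time $\Oh(n+m)$.
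\end{proof}

\begin{corollary}\label{cor:bounds}
Let $k\ge1$. If $\alpha(S)\le k$ for every minimal separator $S$ of $G$, then $\tin(G)\le k$. If $\mu(S)\le k$ for every minimal separator $S$ of $G$, then $\tmu(G)\le k$.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, take an induced matching with at least two edges, all meeting a controlled bag. Choose from each edge an end in the bag. The chosen vertices form an independent set, and so lie in a minimal separator.
\end{proof}

\section{$K_{2,q}$-induced-minor-free graphs}\label{sec:K2q}

\subsection{The tree-independence number}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Lemma~\ref{lem:sep} and Corollary~\ref{cor:bounds}. The lower bound is the one observed in~\cite{DMS3}. The graph $K_{q-1,q-1}$ has no independent set of size $q$, so it is $K_{2,q}$-induced-minor-free, and its tree-independence number is $q-1$ by Lemma~\ref{lem:Knn}.
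\end{proof}

\begin{remark}
Several known bounds improve accordingly. If all minimal separators have size at most $s\ge1$, then the tree-independence number is at most $s$; the bound in~\cite[Corollary~3.13]{DMS3} is $2s$. Graphs with no induced $K_{2,d}$ and no induced cycle of length at least five are $K_{2,d}$-induced-minor-free~\cite{BCKV}, so the bound $2d-2$ obtained there becomes $d-1$. The $1$-perfectly orientable graphs are $K_{2,3}$-induced-minor-free~\cite{HM}, so their tree-independence number is at most $2$.
\end{remark}

\subsection{Potential maximal cliques}

A \emph{potential maximal clique} of $G$ is a maximal clique of some edge-minimal chordal supergraph of $G$ on the same vertex set. Bouchitt\'e and Todinca~\cite{BT} proved that $X$ is a potential maximal clique if and only if $G-X$ has no full component and every two non-adjacent vertices of $X$ belong to $N(C)$ for some component $C$ of $G-X$. They also showed that, in this case, $N(C)$ is a minimal separator for every component $C$ of $G-X$.

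\begin{theorem}\label{thm:pmc}
For every $q\ge2$, the maximum of $\alpha(X)$ over all potential maximal cliques $X$ of $K_{2,q}$-induced-minor-free graphs is $2q-3$.
\end{theorem}

\begin{proof}
Let $I\subseteq X$ be independent, with $|I|\ge2$. Take an inclusion-minimal family $\mathcal C$ of components of $G-X$ such that each pair of vertices of $I$ lies in the neighborhood of a member of $\mathcal C$. Fix $C_0\in\mathcal C$. By minimality, there are distinct $x,y\in I$ such that $C_0$ is the only member of $\mathcal C$ adjacent to both. Let $A$ be the union of $\{x\}$ and the members of $\mathcal C\setminus\{C_0\}$ adjacent to $x$, and define $B$ in the same way from $y$. These two sets are connected, disjoint, and anticomplete.

Let $I'=I\setminus N(C_0)$. Each vertex of $I'$ has neighbors in both $A$ and $B$. The set $C_0$ is adjacent to $A$ and $B$ and is anticomplete to $I'$. We thus have an induced minor model of $K_{2,|I'|+1}$, so $|I'|\le q-2$. Since $|I\cap N(C_0)|\le q-1$ by Lemma~\ref{lem:sep}, we get $|I|\le2q-3$.

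The lower bound is trivial for $q=2$, so let $k=q-1\ge2$. Take a star with center $d$ and leaves $z_1,\dots,z_k$, and attach a new leaf $c_i$ to each $z_i$. Obtain $G$ by adding an independent set $W$ of $k-1$ vertices, each with neighborhood $\{c_1,\dots,c_k\}$. By the characterization above, the independent set $W\cup\{z_1,\dots,z_k\}$, of size $2q-3$, is a potential maximal clique.

By Lemma~\ref{lem:sep}, it remains to check that every minimal separator $S$ has size at most $k$. Let $A$ and $B$ be two full components of $G-S$. If both meet $W$, then $S=\{c_1,\dots,c_k\}$. If only $A$ meets $W$, then $B\subseteq\{d,z_1,\dots,z_k\}$, and $|N(B)|$ is $k$ or $2$ according as $d\in B$ or not. If neither meets $W$, then $A$ and $B$ are disjoint subtrees of the tree $G-W$. They have at most one common neighbor in that tree, so $|S|\le|W|+1=k$.
\end{proof}

\subsection{The Max Weight Independent Set problem}

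Theorem~\ref{thm:sharp} and the general algorithm of~\cite{DMS2} give a running time of $\Oh(n^{q+1})$. To go below this, we use the excluded induced minor a second time.

\begin{proof}[Proof of Theorem~\ref{thm:algo}(1)]
Let $k=\max\{3,q-1\}$, so that the input graph $G$ is $K_{2,k+1}$-induced-minor-free. We may assume that $G$ is connected. By Theorem~\ref{thm:forest} and Lemma~\ref{lem:sep}, we can compute in time $\Oh(n^3)$ an elimination tree with $\alpha(B_v)\le k$ for all $v$. All paths in this proof are paths of that tree.

\medskip
\noindent{\bf Step 1: the recurrence.}
For an independent set $J$ disjoint from $C_v$, let $f_v(J)$ be the maximum weight of an independent subset of $C_v$ that is anticomplete to $J$. For an independent set $J$ disjoint from $C_v\setminus\{v\}$, let $g_v(J)$ be the sum of $f_c(J)$ over the children $c$ of $v$. Then $f_v(J)=f_v(J\cap S_v)$ and $g_v(J)=g_v(J\cap B_v)$. For independent $J\subseteq S_v$,
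\begin{equation}\label{eq:dp}
f_v(J)=\begin{cases}\max\{g_v(J),\,w(v)+g_v(J\cup\{v\})\}&\text{if $J\cup\{v\}$ is independent,}\\ g_v(J)&\text{otherwise.}\end{cases}
\end{equation}
The optimum is $f_r(\emptyset)$, where $r$ is the root.

Working from the leaves up, we store $g_v(J)$ for $J\subseteq B_v$ and $f_v(J)$ for $J\subseteq S_v$, but only for independent sets $J$ of size at most $k-1$. The stored values of the functions $g_v$ are computed from their definition in total time $\Oh(n^k)$. The only other values needed in~\eqref{eq:dp} are those of the form $g_v(J)$ with $v\in J\subseteq B_v$ and $|J|=k$. There are $\Oh(n^{k})$ of these in total. We show that each can be found in constant time after $\Oh(n^3)$ additional work.

\medskip
\noindent{\bf Step 2: auxiliary tables.}
For distinct non-adjacent vertices $x,y$, let $L(x,y)$ be the set of nodes $u$ such that $\{x,y\}\subseteq S_u$ and no proper descendant of $u$ has this property. By (E1), the sets $\{x\}$, $\{y\}$, and $C_u$ for $u\in L(x,y)$ form an induced minor model of $K_{2,|L(x,y)|}$. Hence $|L(x,y)|\le k$. We compute all these sets in time $\Oh(n^3)$.

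Within the same time, we tabulate depths, lowest common ancestors, and membership in bags. For each node $\ell$ and each ancestor $x$ of $\ell$, we also tabulate the node following $x$ on the $x$--$\ell$ path, and the last node of this path whose bag contains $x$.

Put $\delta_u=f_u-g_u$. On reaching a node $v$, we compute, for every $K\subseteq B_v$ with $|K|\le1$ and every $u\in C_v$, the sum of $\delta_{u'}(K)$ over the nodes $u'\ne v$ of the $v$--$u$ path. This uses only stored values and takes time $\Oh(n^2)$ for each $v$.

\medskip
\noindent{\bf Step 3: evaluating $g_v(J)$ when $v\in J$ and $|J|=k$.}
Let $R=\{u\in C_v:J\subseteq B_u\}$. By (E2), this is a subtree containing $v$. Let $\Phi$ be the set of nodes outside $R$ whose parent is in $R$. Summing the definition of $g_u$ over $u\in R$ gives
\begin{equation}\label{eq:tele}
g_v(K)=\sum_{c\in\Phi}f_c(K)+\sum_{u\in R\setminus\{v\}}\delta_u(K)\qquad\text{for all }K\subseteq J.
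\end{equation}
For $u\in R\setminus\{v\}$, the set $J\cup\{u\}$ is not independent, because $\alpha(B_u)\le k$. Hence $\delta_u(J)=0$ by~\eqref{eq:dp}.

For a function $h$ on the subsets of $J$, define
\[\Lambda(h)=\sum_{x\in J}h(\{x\})-(k-1)h(\emptyset).\]
If $|J\cap S_c|\le1$, then $f_c(J)=\Lambda(f_c)$. Let $\Phi'=\{c\in\Phi:|J\cap S_c|\ge2\}$. Using~\eqref{eq:tele} for $K=J$ and for $|K|\le1$, we obtain
\begin{equation}\label{eq:query}
g_v(J)=\Lambda(g_v)-\sum_{u\in R\setminus\{v\}}\Lambda(\delta_u)+\sum_{c\in\Phi'}\bigl(f_c(J)-\Lambda(f_c)\bigr).
\end{equation}

Let $L$ be the set of proper descendants of $v$ that belong to $L(x,y)$ for some distinct $x,y\in J$. Then $|L|\le k\binom k2$, and every node of $(R\setminus\{v\})\cup\Phi'$ lies on a $v$--$\ell$ path with $\ell\in L$. For $\ell\in L$, let $r_\ell$ be the last node of $R$ on this path. It is the highest of $k$ tabulated nodes, one for each $x\in J$.

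The set $\Phi'$ consists of the nodes following $r_\ell$ on the $v$--$\ell$ path, for those $\ell\in L$ with $r_\ell\ne\ell$. Since $|J\cap S_c|\le k-1$ for $c\in\Phi$, the last sum in~\eqref{eq:query} is made up of a bounded number of stored values. The set $R$ is the union of $\{v\}$ and the $v$--$r_\ell$ paths. Any intersection of such paths is again a path starting at $v$, and it ends at a lowest common ancestor. So the first sum in~\eqref{eq:query} is obtained by inclusion--exclusion from a bounded number of the path sums of Step~2. Thus $g_v(J)$ is found in constant time.

\medskip
To recover an optimal set, record the choices made in~\eqref{eq:dp} and follow them from the root. If $k$ vertices of $S_v$ have already been chosen, then $v$ is adjacent to one of them, and no recorded choice is needed.
\end{proof}

\begin{remark}\label{rem:lower}
Let $k=q-1\ge3$ and let $F$ be a graph on $N$ vertices. Define $G$ on $\{1,\dots,k\}\times V(F)$ by making distinct vertices $(i,u)$ and $(j,u')$ adjacent unless $i\ne j$ and $uu'\in E(F)$. Then $\alpha(G)\le k$, so $G$ is $K_{2,q}$-induced-minor-free, and $\alpha(G)=k$ if and only if $F$ has a clique of size $k$. Hence a running time of $\Oh(n^{q-1-\varepsilon})$, with $0<\varepsilon\le1$, would give an $\Oh(N^{k-\varepsilon})$ algorithm for detecting such cliques. The known algorithms of this speed rely on fast matrix multiplication~\cite{NP}, and it is a standard hypothesis that no combinatorial one exists (see~\cite{ABV}).
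\end{remark}

\section{$\Kh$-induced-minor-free graphs}\label{sec:Khat}

In this section we prove Theorem~\ref{thm:matching}. Fix $q\ge1$.

\begin{definition}
Let $X$ be an independent set in a graph $G$. A \emph{support} of $X$ is a connected subset of $V(G)\setminus X$ in which every vertex of $X$ has a neighbor. A \emph{frame} for $X$ is a $K_4$-model in $G-X$, two of whose sets are supports of $X$.
\end{definition}

If $q$ vertices of $X$ are anticomplete to the other two sets of a frame, then $G$ contains $\Kh$ as an induced minor. We first find frames without this extra requirement, starting with a folklore fact.

\begin{lemma}\label{lem:rooted}
Let $a,b$ be distinct vertices of a $2$-connected graph $G$ that has a $K_4$-model. Then $G$ has a $K_4$-model in which $a$ and $b$ belong to different sets.
\end{lemma}

\begin{proof}
Let $K$ be a subdivision of $K_4$ in $G$. By Menger's theorem, there are two disjoint paths from $\{a,b\}$ to $V(K)$, meeting $K$ only in their ends $a'$ and $b'$. Deleting one edge from each of the six subdivided edges partitions $V(K)$ into a $K_4$-model. We can choose these edges so that $a'$ and $b'$ lie in different sets. Indeed, if they lie on a common subdivided edge, we cut it between them. Otherwise one of them is internal to a subdivided edge avoiding the other, and can be assigned to either end of it. Now add the two paths to the sets containing $a'$ and $b'$.
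\end{proof}

\begin{lemma}\label{lem:frame}
For every $s\ge1$ there is an integer $t$ with the following property. Let $G$ be a $2$-connected graph with a $K_4$-model, and let $X$ be an independent set of size at least $t$ with two disjoint supports. Then some subset of $X$ of size $s$ has a frame.
\end{lemma}

\begin{proof}
Take a spanning tree of each support, and attach to it all vertices of $X$ as marked leaves. In a tree with sufficiently many marked leaves, the smallest subtree containing them has a vertex of large degree or a path with many vertices of degree at least three. In both cases there is a path, possibly a single vertex, that contains no marked leaf and is joined to many marked leaves by paths that are pairwise disjoint outside it. Apply this to the first tree, then to the second tree with the selected leaves, and then apply the Erd\H{o}s--Szekeres theorem on monotone subsequences. If $t$ is large enough, we obtain a subgraph $L$ of $G$ that is the union of the following paths.
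\begin{itemize}
\item Two disjoint paths $P$ and $Q$, each possibly a single vertex.
\item Paths $R_i$, for $-2s\le i\le2s$, with ends $a_i\in V(P)$ and $b_i\in V(Q)$. Their interiors are disjoint from each other and from $P\cup Q$, and the interior of $R_i$ contains a vertex $x_i\in X$.
\end{itemize}
Moreover, $a_{-2s},\dots,a_{2s}$ occur along $P$ in this order, with repetitions allowed, and $P$ has ends $a_{-2s}$ and $a_{2s}$. The same holds for the vertices $b_i$ on $Q$. The graph $L$ is $2$-connected.

Put $a=a_0$ and $b=b_0$. Let $P^-$ be the subpath of $P$ from $a_{-2s}$ to $a$, and $Q^-$ the subpath of $Q$ from $b_{-2s}$ to $b$. Let $L^-$ be the set of vertices other than $a,b$ that lie on $P^-$, on $Q^-$, or on some $R_i$ with $i<0$. Define $L^+$ symmetrically. The sets $L^-$, $L^+$, and the interior of $R_0$ partition $V(L)\setminus\{a,b\}$, and no edge of $L$ joins two of them.

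\medskip
\noindent\emph{Case 1: $G-\{a,b\}$ has no path from $L^-$ to $L^+$.}\\
Let $K$ be a subdivision of $K_4$ in $G$. Any two of its branch vertices are joined by three internally disjoint paths, so those outside $\{a,b\}$ lie in a single component of $G-\{a,b\}$. By symmetry, assume that this component does not meet $L^-$. Let $W$ be the union of the components of $G-\{a,b\}$ that meet $L^-$. Let $G'$ be obtained from $G-W$ by adding the edge $ab$ if it is absent.

Every cycle of $K$ contains at least three branch vertices. Hence $K$ meets $W$ at most in the interior of one $a$--$b$ subpath of a subdivided edge, and this subpath can be replaced by the edge $ab$. So $G'$ has a $K_4$-model. It is also $2$-connected, because any passage of a path through $W$ can be replaced by $ab$. By Lemma~\ref{lem:rooted}, $G'$ has a $K_4$-model with $a$ and $b$ in different sets $A$ and $B$, respectively.

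Add $V(P^-)$ and the interior of $R_{-2s}$ to $A$, and add $V(Q^-)$ to $B$. The result is a $K_4$-model in $G$. For $-s\le i\le-1$, add the two components of $R_i-x_i$ to $A$ and $B$, according to their ends. This gives a frame for $\{x_{-s},\dots,x_{-1}\}$.

\medskip
\noindent\emph{Case 2: $G-\{a,b\}$ has a path from $L^-$ to $L^+$.}\\
Then $G-\{a,b\}$ has a path $Z$, with no internal vertex in $L$, from a vertex $u\in L^-$ to a vertex $v\in V(L)\setminus L^-$. By the symmetry between $P$ and $Q$, assume that $u\notin V(Q)$. If $u$ is internal to some $R_j$, fix this $j$; otherwise $u\in V(P^-)\setminus\{a\}$, and we put $j=-2s$. The graph $T=P^-\cup(R_j-b_j)$ is a tree. Let $U$ be the component of $T-a$ containing $u$, and let $A=V(T)\setminus U$. Then $A$ is connected and contains $a$. The set $U$ is adjacent to $a$ and contains the interior of $R_j$, so it is also adjacent to $V(Q^-)$.

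The graph $L-\{a,b\}$ has at least two components disjoint from $L^-$. Let $D$ be the one containing $v$, and let $D'$ be another. Both are adjacent to $a$ and to $b$, since $L$ is $2$-connected. Therefore
\[A\cup D',\qquad V(Q^-),\qquad U\cup(V(Z)\setminus\{v\}),\qquad D\]
form a $K_4$-model. This model avoids the interiors of the $2s-1$ paths $R_i$ with $i<0$ and $i\ne j$. Each of these paths has one end in the second set and the other end in the first or the third set. For at least $s$ of them, the latter set is the same. Adding the components of $R_i-x_i$ for these paths, as in Case~1, gives the required frame.
\end{proof}

We now bring in the excluded induced minor.

\begin{lemma}\label{lem:paths}
Let $G$ be $\Kh$-induced-minor-free, and let $X$ be an independent set of size at least $q+3$ with disjoint supports $A$ and $B$.
\begin{enumerate}
\item Every vertex outside $A\cup B$ with at least two neighbors in $X$ is adjacent to all but at most $q$ vertices of $X$.
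\item Every path in $G-(A\cup B)$ between two distinct vertices of $X$ contains a vertex with at least two neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a path in $G-(A\cup B)$ between two distinct vertices of $X$. We claim that at most $q$ vertices of $X$ lie outside $N[V(P)]$. Otherwise, take $q+1$ such vertices and add one of them to $A$, so that $A$ becomes adjacent to $B$. Split $P$ into two disjoint subpaths by deleting an edge. These two subpaths, $A$, $B$, and the other $q$ vertices form an induced minor model of $\Kh$. This proves the claim.

Part~1 is the claim for paths with three vertices. If part~2 fails, let $P$ be a shortest counterexample. It has at least two internal vertices, none of them in $X$. No vertex of $X$ other than its ends has a neighbor on $P$, since this would give a shorter counterexample. So $|X|-2\ge q+1$ vertices of $X$ lie outside $N[V(P)]$, contrary to the claim.
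\end{proof}

\begin{lemma}\label{lem:biclique}
For every $s\ge1$ there is an integer $t(s)$, depending also on $q$, with the following property. Let $G$ be a $2$-connected $\Kh$-induced-minor-free graph with a $K_4$-model, and let $X$ be an independent set of size at least $t(s)$ with two disjoint supports. Then some two distinct vertices have at least $s$ common neighbors in $X$.
\end{lemma}

\begin{proof}
We may assume that $s\ge3$. By Lemma~\ref{lem:frame}, if $X$ is large enough, then some subset of size $s+3q$ has a frame. Let $A$ and $B$ be the two supports in this frame, and let $C$ be the union of its other two sets. Fewer than $q$ vertices of the subset are anticomplete to $C$. Discarding them leaves a set $X'$ of size at least $s+2q$ with three pairwise disjoint supports $A$, $B$, and $C$.

Two vertices of $X'$ are joined by a path through $C$. By both parts of Lemma~\ref{lem:paths}, some vertex of $C$ is adjacent to all but at most $q$ vertices of $X'$. The same argument, with the supports $A$ and $C$, gives such a vertex in $B$. These two vertices have at least $s$ common neighbors in $X'$.
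\end{proof}

\begin{theorem}\label{thm:musep}
Let $G$ be a $2$-connected $\Kh$-induced-minor-free graph with a $K_4$-model, and let $s=2t(2)+q+3$. Then $\mu(S)<t(s)$ for every minimal separator $S$ of $G$.
\end{theorem}

\begin{proof}
Suppose that an induced matching has $t(s)$ edges, all meeting $S$. Choose from each edge an end in $S$. The chosen vertices form an independent set, and two full components of $G-S$ are disjoint supports of it. By Lemma~\ref{lem:biclique}, there are distinct vertices $a,b$ and a set $X$ of $s$ chosen vertices that is complete to $\{a,b\}$.

Let $U$ be the set of vertices with at least two neighbors in $X$; it contains $a$ and $b$. Apply Lemma~\ref{lem:paths} with the supports $\{a\}$ and $\{b\}$. It shows that each vertex of $U$ is adjacent to all but at most $q$ vertices of $X$, and that the vertices of $X$ lie in distinct components of $G-U$. For $x\in X$, the partner of $x$ in the matching has exactly one neighbor in $X$, so it is not in $U$. Let $D_x$ be the component of $G-(U\cup\{x\})$ containing this partner. The sets $D_x\cup\{x\}$ are connected, pairwise disjoint, and pairwise anticomplete, and $N(D_x)\subseteq U\cup\{x\}$.

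We claim that $D_x$ has exactly one neighbor in $U$. It has at least one, as $x$ is not a cut-vertex. Suppose that it has two, $u$ and $u'$, named so that $u\ne b$ and $u'\ne a$. Each of them has at least three neighbors in $X$, so there are distinct $y,y'\in X\setminus\{x\}$ adjacent to $u$ and $u'$, respectively. The sets
\[\{a,y,u\},\qquad\{b,y',u'\},\qquad\{x\},\qquad D_x\]
form a $K_4$-model. Together with $q$ vertices of $X\setminus\{x,y,y'\}$, they give an induced minor model of $\Kh$. This proves the claim, and we write $N(D_x)=\{x,u_x\}$.

Fix a set $W\subseteq X$ of size $q+1$. Every vertex of $U$ has a neighbor in $W$. By the symmetry between $a$ and $b$, we may assume that there is a set $X'\subseteq X\setminus W$ of size $t(2)$ such that $u_x\ne b$ for all $x\in X'$. For each $x\in X'$, choose a path $P_x$ from $x$ to $u_x$ whose interior is a nonempty subset of $D_x$, and let $z_x$ be its second vertex. The set $\{z_x:x\in X'\}$ is independent, and
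\[\{b\}\cup X'\qquad\text{and}\qquad\{a\}\cup W\cup\bigcup_{x\in X'}\bigl(V(P_x)\setminus\{x,z_x\}\bigr)\]
are disjoint supports of it. By Lemma~\ref{lem:biclique}, there are distinct $x,x'\in X'$ such that $z_x$ and $z_{x'}$ have two common neighbors. But every common neighbor lies in $N[D_x]\cap N[D_{x'}]\subseteq\{u_x\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $G$ be $2$-connected and $\Kh$-induced-minor-free. If $G$ has no $K_4$-model, then its treewidth is at most two and $\tmu(G)\le3$. Otherwise, Theorem~\ref{thm:musep} and Corollary~\ref{cor:bounds} bound $\tmu(G)$ in terms of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}(2)]
By Theorems~\ref{thm:matching} and~\ref{thm:yolov}, the problem is solvable in polynomial time on every induced subgraph of a block of the input graph. We use the standard reduction to blocks, treating each component separately. Let $B$ be a leaf block with cut-vertex $v$, and compute the optimal weights $o_0$ in $B-v$ and $o_1$ in $B-N[v]$. Delete $V(B)\setminus\{v\}$ and replace $w(v)$ by $\max\{0,w(v)+o_1-o_0\}$. This lowers the optimum by exactly $o_0$. An optimal solution of the new instance, chosen to avoid $v$ if its new weight is zero, extends to an optimal solution of the old one. Repeat until a single block remains.
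\end{proof}

\section{The dichotomies}\label{sec:dich}

For a graph $H$ with at least two vertices, let $\tau(H)$ be the supremum of $\tin(G)$ over all $H$-induced-minor-free graphs $G$. By~\cite[Theorem~7.3]{DMS3}, $\tau(H)$ is finite if and only if $H$ is an induced minor of $W_4$, $K_5^-$, or some $K_{2,q}$. We can now give all its values.

\begin{theorem}\label{thm:exact}
For every graph $H$ with at least two vertices,
\[\tau(H)=\begin{cases}
1&\text{if }H\cong K_2,\\
q-1&\text{if $H$ is $qK_1$, $K_{1,q}$, or $K_{2,q}$, with $q\ge2$,}\\
q&\text{if $H\cong K_{2,q}^+$, with $q\ge1$,}\\
3&\text{if }H\cong K_4,\\
4&\text{if $H$ is $W_4$ or $K_5^-$,}\\
\infty&\text{otherwise.}
\end{cases}\]
\end{theorem}

\begin{proof}
Deleting a vertex or contracting an edge in a graph from the first five lines gives another such graph or $K_1$. Conversely, each of these graphs is an induced minor of $W_4$, $K_5^-$, or some $K_{2,q}$. So the first five lines list exactly the graphs with $\tau(H)<\infty$. The case $H\cong K_2$ is trivial. The values for $W_4$ and $K_5^-$ are established in~\cite[Sections~5 and~6]{DMS3}.

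The graphs in the second line are induced minors of $K_{2,q}$, so $\tau(H)\le q-1$ by Theorem~\ref{thm:sharp}. Each has an independent set of size $q$, so $K_{q-1,q-1}$ excludes it, and Lemma~\ref{lem:Knn} gives equality.

The graph $K_{2,q}^+$ is an induced minor of $K_{2,q+1}$, so $\tau(K_{2,q}^+)\le q$. For equality, it suffices to show that $K_{q,q}$ excludes $K_{2,q}^+$. This is clear for $q=1$. For $q\ge2$, note that every edge of $K_{q,q}$ dominates the graph. Hence $q$ pairwise anticomplete connected sets must be the $q$ single vertices of one side. The other two sets of a model would lie in the opposite side, and could not be adjacent.

Finally, $K_4$-induced-minor-free graphs have treewidth at most two, so $\tau(K_4)\le3$. For the lower bound we use a construction from~\cite{DMS2}. Take three pairwise non-adjacent vertices, and join each pair by three paths of length two. This graph has treewidth two. In any tree decomposition, if two of the three vertices share no bag, then some bag contains their three common neighbors. Otherwise, by the Helly property of subtrees, some bag contains all three vertices. Either way, a bag contains an independent set of size three.
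\end{proof}

Mitsou, Rz\k{a}\.{z}ewski, and Stamoulis~\cite{MRS} proved the next statement for all $H$ other than the graphs $\Kh$ with $q\ge2$. Theorem~\ref{thm:matching} supplies these remaining cases.

\begin{corollary}
The class of $2$-connected $H$-induced-minor-free graphs has bounded induced matching treewidth if and only if $H$ is an induced minor of $W_4$, of $K_5^-$, of a windmill, or of $K_{2,q}$ or $\Kh$ for some $q$.
\end{corollary}

\section{Concluding remarks}\label{sec:open}

The bounds on the tree-independence number obtained here are all sharp. Our bound on the induced matching treewidth, on the other hand, comes from Ramsey-type arguments, and we have not tried to optimize it.

\begin{question}
Do $2$-connected $\Kh$-induced-minor-free graphs have induced matching treewidth $\Oh(q)$?
\end{question}

The lower bound in Remark~\ref{rem:lower} is conditional, and it concerns only combinatorial algorithms.

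\begin{question}
Can fast matrix multiplication give an $\Oh(n^{cq})$ algorithm, for some $c<1$ and all large $q$, for \MWIS{} on $K_{2,q}$-induced-minor-free graphs?
\end{question}

We do not determine all graphs $H$ whose exclusion as an induced minor makes \MWIS{} tractable. A natural next case is the graph $H_q$ obtained from $K_{2,q+3}$ by adding one edge inside the larger part. It contains both $K_{2,q}$ and $\Kh$ as induced minors, so a positive answer to the following question would cover both families in Theorem~\ref{thm:algo}.

\begin{question}
Is \MWIS{} solvable in polynomial time on $H_q$-induced-minor-free graphs for every fixed $q$?
\end{question}

\end{document}
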